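\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\push}{\mathrm{push}}
\newcommand{\pop}{\mathrm{pop}}
\newcommand{\clone}{\mathrm{clone}_2}
\newcommand{\collapse}{\mathrm{collapse}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Stck}{\mathrm{Stck}(\Sigma)}
\newcommand{\CPG}{\mathrm{CPG}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\open}{\mathrm{open}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\lex}{\leq_{\mathrm{lex}}}
\newcommand{\sil}{\mathsf{e}}
\newcommand{\sem}[1]{[\![#1]\!]}

\title{A Short Proof of Tree-Automaticity\\ for Level 2 Collapsible Pushdown Graphs}
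\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kartzow proved that collapsible pushdown graphs of level $2$ are effectively
tree-automatic, also after $\varepsilon$-contraction and with regular
reachability predicates. We give a short proof of the full result. Stacks are
written as bracket words, and collapse is eliminated by guessing marks on the
source configuration. What remains is a machine that appends and erases single
letters, whose loops satisfy one recursive equation. Beyond basic automata
theory, the proof uses only the equivalence of automata and monadic
second-order logic on finite trees.
\end{abstract}

\section{Introduction}

Higher-order pushdown systems go back to Maslov \cite{Mas}. By a theorem of
Carayol and W\"ohrle \cite{CW}, their $\varepsilon$-contracted configuration
graphs form the Caucal hierarchy, and so have decidable monadic second-order
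(MSO) theories. Hague et al.\ \cite{HMOS} added the collapse operation in order
to capture all higher-order recursion schemes. With collapse, MSO becomes
undecidable at level $2$, although the modal $\mu$-calculus stays decidable.

Kartzow \cite{K10} showed that the graphs of level $2$ are tree-automatic, even
with $\varepsilon$-contractions and regular reachability predicates. In
particular, their first-order (FO) theories are decidable. The conference paper
sketches a proof that relies on $\mu$-calculus model checking for
effectiveness. The complete proof, in the 56-page article \cite{K13},
classifies runs into returns and several kinds of loops, and it splits
reachability into four relations. Broadbent \cite{B11,B12} gave another route
through nested words, as part of a characterisation of these graphs by prefix
rewriting. We do not reprove that characterisation.

In this paper we prove Kartzow's theorem without analysing the runs of a
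collapsible system at all. We write a stack as the shortest sequence of pushes,
pops and clones that builds it. Every stack operation then appends a letter or
erases a suffix. Only collapse needs to know where a matching bracket lies, and
a mark on that bracket tells it where to stop erasing. Marks on the source
configuration can be guessed, because automatic relations are closed under
projection. So it suffices to treat a machine that appends and erases single
letters, and there one kind of loop is enough.

Most ingredients have precedents. Reduced operation sequences for higher-order
stacks are due to Carayol \cite{Car}, the use of nested words at level $2$ to
Broadbent \cite{B11,B12}, and the translation of bracket words into trees to
Alur and Madhusudan \cite{AM}. Aehlig, de Miranda and Ong \cite{AMO} removed
links from level $2$ word acceptors by guessing which links will be followed;
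see \cite{AGS} for another elimination of collapse. That loops depend regularly
on the topmost word is Kartzow's observation. We compute them in the style of
Shepherdson's tables \cite{She} and of pushdown saturation \cite{BEM}, and we
cut computations at a common prefix as in prefix rewriting \cite{Cau}. Our
contribution is to apply the guessing of \cite{AMO} to the \emph{binary}
reachability relation, in an encoding where this removes the need for a
classification of runs. No result of these papers is assumed in the proof.

Sections \ref{sec:pre} and \ref{sec:cpg} fix the definitions. Section
\ref{sec:enc} describes the encoding, and Section \ref{sec:reach} shows that it
makes reachability automatic. The main result is Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

The longest common prefix of two words $u,v$ is $u\sqcap v$. A \emph{tree} is a
map from a finite prefix-closed subset of $\{0,1\}^*$ to a finite alphabet. We
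write $\emptyset$ for the empty tree, and $x(T_0,T_1)$ for the tree with root
label $x$, left subtree $T_0$ and right subtree $T_1$. The lexicographic order
$\lex$ on nodes is the preorder traversal, and it is MSO-definable.

The \emph{convolution} $T\otimes T'$ is defined on the union of the two
domains. It labels each node by the pair of its labels, with a padding symbol
where one is missing. A relation on trees is \emph{automatic} if a finite tree
automaton recognises the convolutions of its tuples.

\begin{definition}
A structure is \emph{tree-automatic} if some injection maps its universe onto a
regular set of trees and each of its relations onto an automatic relation. A
\emph{presentation} consists of automata for this set and these relations.
\end{definition}

\begin{theorem}[\cite{TW,Don}]\label{thm:mso}
A set of trees is regular if and only if it is MSO-definable. Both translations
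are effective.
\end{theorem}

Consequently, automatic relations are effectively closed under first-order
definitions, and tree-automatic structures have decidable FO theories
\cite{Blu}.

\section{Collapsible Pushdown Graphs}\label{sec:cpg}

\subsection{Stacks}

Let $\Sigma$ be a finite alphabet containing $\bot$. We consider lists
$s=w_1:\dots:w_n$ of nonempty words over
$\Sigma\times\{1,2\}\times\mathbb N$. The three components of a letter are its
\emph{symbol}, \emph{level} and \emph{link}. The \emph{topmost word} is $w_n$,
and its last letter is the \emph{topmost letter}. The set $\mathrm{OP}$
consists of the following partial operations, where
$\sigma\in\Sigma\setminus\{\bot\}$.
\begin{itemize}
\item $\push_{\sigma,1}$ appends $(\sigma,1,|w_n|)$ to $w_n$, and
  $\push_{\sigma,2}$ appends $(\sigma,2,n-1)$ to $w_n$.
\item $\clone$ yields $w_1:\dots:w_n:w_n$.
\item $\pop_1$ deletes the topmost letter if $|w_n|\geq2$, and $\pop_2$ deletes
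  $w_n$ if $n\geq2$.
\item $\collapse$ acts as $\pop_1$ if the topmost letter has level $1$. If that
  letter has level $2$ and link $r>0$, it yields $w_1:\dots:w_r$.
\end{itemize}
In all other cases the operations are undefined. The set $\Stck$ of
\emph{stacks} is the closure under $\mathrm{OP}$ of the stack $\bot_2$, whose
only word is the letter $(\bot,1,0)$.

\subsection{Systems and Graphs}

\begin{definition}
A \emph{collapsible pushdown system} (CPS) of level $2$ is a tuple
$S=(Q,\Sigma,\Gamma,\Delta,q_0)$ with finite sets $Q$ of states and $\Gamma$ of
labels, $q_0\in Q$, and
$\Delta\subseteq Q\times\Sigma\times\Gamma\times Q\times\mathrm{OP}$.
\emph{Configurations} are the elements of $Q\times\Stck$. A transition
$(p,\sigma,\gamma,q,\op)$ leads from $(p,s)$ to $(q,\op(s))$ if the topmost
symbol of $s$ is $\sigma$ and $\op(s)$ is defined.

For $R\subseteq\Delta^*$, the relation $\Reach_R(c,c')$ holds if some sequence
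of transitions in $R$ leads from $c$ to $c'$. Let $\Delta_\gamma$ be the set of
transitions labelled $\gamma$. The vertices of the graph $\CPG(S)$ are the
configurations reachable from $c_0=(q_0,\bot_2)$, and its $\gamma$-edges are
given by $\Reach_{\Delta_\gamma}$.
\end{definition}

The graphs of \cite{K10} are the case where a transition is labelled by its
target state and its operation. For contractions we follow \cite{K13}.

\begin{definition}
Let $\sil\in\Gamma$ be a silent label, and put
$C=\Delta_\sil^*(\Delta\setminus\Delta_\sil)$. The vertices of the
\emph{$\varepsilon$-contraction} $\CPG(S)/\varepsilon$ are the configurations
$c$ with $\Reach_{C^*}(c_0,c)$. For $\gamma\neq\sil$, its $\gamma$-edges are
given by $\Reach_{\Delta_\sil^*\Delta_\gamma}$.
\end{definition}

\section{Encoding Configurations as Trees}\label{sec:enc}

We first encode stacks as bracket words, and then bracket words as trees.

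\subsection{From Stacks to Bracket Words}

For $k=1,2$ let $A_k=(\Sigma\setminus\{\bot\})\times\{k\}$. Let $A_2^\bullet$
be a disjoint \emph{marked} copy of $A_2$, whose letters also have level $2$.
Marks will not be needed before Section \ref{sec:reach}. The \emph{opening
brackets} are the elements of $A=A_1\cup A_2\cup A_2^\bullet$. Each $a\in A$
has its own \emph{closing bracket} $\bar a\in\bar A$, which counts as marked if
$a$ is. Put $B=A\cup\bar A\cup\{\#\}$, and consider the unambiguous grammar
\begin{equation}\label{eq:grammar}
V\to\varepsilon\mid\#V\mid aV\bar aV,\qquad
W\to\varepsilon\mid\#W\mid aW\mid aV\bar aW\qquad(a\in A).
\end{equation}
The words of $V$ are called \emph{balanced}. The words of $W$ are correctly
nested too, but may leave some brackets open. Two matching brackets are
\emph{partners}.

\begin{definition}
A \emph{history} is a word in $D=\bot W$. For $u\in D$, the word
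$\open(u)\in\bot A^*$ consists of $\bot$ followed by the brackets that $u$
leaves open. The \emph{value} $\val(u)$ is obtained from $\bot_2$ by executing
the letters after $\bot$ from left to right. A bracket $(\sigma,k)$, marked or
not, executes $\push_{\sigma,k}$, a closing bracket executes $\pop_1$, and $\#$
executes $\clone$.
\end{definition}

Prefixes of histories are always understood to be nonempty, so they are
histories as well. For $u\in D$ and $x\in B$, we have $ux\in D$ if and only if
$x\in A\cup\{\#\}$, or $x=\bar a$ for the last letter $a$ of $\open(u)$.

\begin{lemma}\label{lem:val}
For every history $u$, the value $\val(u)$ is a stack. Up to marks and links,
its topmost word is $\open(u)$. Moreover:
\begin{enumerate}
\item If $u=u'a$ with $a\in A$, then $\pop_1(\val(u))=\val(u')$. If
  $u=u'\bar a$ with $a=(\sigma,1)$, then $\push_{\sigma,1}(\val(u))=\val(u')$.
\item $\pop_2(\val(u))$ is defined if and only if $u$ contains $\#$. If
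  $u=z\#y$ and $y$ contains no $\#$, then it equals $\val(z)$.
\item If $u=u'av$ with $a\in A$ of level $2$ and $v$ balanced, then
  $\collapse(\val(u))=\pop_2(\val(u'))$, or both sides are undefined.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\#$ adds a copy of the topmost word, and every other letter changes only
the topmost word. By induction on $u$, the value is defined, it has $1+|u|_\#$
words, and its topmost word consists of $(\bot,1,0)$ and the letters pushed by
the open brackets. This gives (2). It also gives (1), since a link of level $1$
is determined by the height of its letter. In (3), the topmost letter was
pushed by $a$, so its link is $r=|u'|_\#$. The stack $\val(u')$ has $r+1$
words, and executing $av$ does not change the first $r$ of them.
\end{proof}

\begin{definition}
A history is \emph{reduced} if it has no marked letter, no factor $a\bar a$
with $a\in A$, and no factor $\bar aa$ with $a\in A_1$.

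Let $u$ be reduced, let $\op$ be defined on $\val(u)$, and let $a$ be the last
letter of $\open(u)$. We define the history $u\cdot\op$ by cases.
\begin{itemize}
\item For $\clone$, append $\#$.
\item For $\push_{\sigma,k}$, put $b=(\sigma,k)$. If $k=1$ and $u$ ends in
  $\bar b$, erase that letter. Otherwise append $b$.
\item For $\pop_1$, and for $\collapse$ with $a\in A_1$, erase the last letter
  if it is an opening bracket. Otherwise append $\bar a$.
\item For $\pop_2$, write $u=z\#y$ with no $\#$ in $y$, and take $z$.
\item For $\collapse$ with $a\in A_2$, write $u=z\#yav$ with $v$ balanced and
  no $\#$ in $y$, and take $z$.
\end{itemize}
\end{definition}

No case creates a forbidden factor, so $u\cdot\op$ is reduced. By Lemma
\ref{lem:val}, its value is $\op(\val(u))$.

\begin{lemma}\label{lem:code}
Every stack $s$ is the value of exactly one reduced history, denoted
$\code(s)$. Hence $\code(\op(s))=\code(s)\cdot\op$ whenever $\op(s)$ is
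defined.
\end{lemma}

\begin{proof}
Existence follows by induction on the generation of $s$, from
$\val(\bot)=\bot_2$ and the preceding observation.

For uniqueness, let $\bot y_1\#y_2\#\cdots\#y_n$ be reduced, with no $\#$ in
any $y_i$, and let its value be $w_1:\dots:w_n$. Put $w_0=(\bot,1,0)$. Each
$y_i$ consists of closing brackets followed by opening brackets. So it pops
$w_{i-1}$ down to some word $w$ and then pushes letters to reach $w_i$. If
$w\neq w_{i-1}\sqcap w_i$, the last letter popped equals the first letter
pushed. At level $1$ this gives a forbidden factor $\bar aa$. At level $2$ it
is impossible, since the new link is $i-1$ and all links of level $2$ in
$w_{i-1}$ are smaller. Thus $w=w_{i-1}\sqcap w_i$, and $y_i$ is determined by
$w_{i-1}$ and $w_i$.
\end{proof}

\begin{example}
For $a\in A_2$ and $b\in A_1$, the reduced history $\bot\#ab\#\bar b$ has the
value $\bot:\bot ab:\bot a$, where both copies of $a$ have link $1$. The
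operation $\pop_2$ shortens this history to $\bot\#ab$, and $\collapse$
shortens it to $\bot$.
\end{example}

\subsection{From Bracket Words to Trees}

We define trees along the grammar \eqref{eq:grammar}. For $w\in W$, $v\in V$,
$a\in A$ and $x\in A\cup\{\#,\bot\}$, let
\[
T(\varepsilon)=\emptyset,\qquad
T(xw)=x\bigl(T(w),\emptyset\bigr),\qquad
T(av\bar aw)=a\bigl(T(v),\,\bar a(T(w),\emptyset)\bigr).
\]

\begin{lemma}\label{lem:tree}
The set $T(D)$ is regular. For $u\in D$, the labels of $T(u)$ in lexicographic
order spell $u$. Let $z$ be the prefix of $u$ that ends at the node $d$.
\begin{enumerate}
\item $T(z)$ is the restriction of $T(u)$ to the nodes $e\lex d$.
\item $\open(z)$ is spelled by those nodes $e\lex d$ that have a label in
  $A\cup\{\bot\}$ and have no right child $e1\lex d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying the three defining equations to the rules in \eqref{eq:grammar} gives
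a regular tree grammar for $T(D)$. Induction along the same equations shows
that the preorder spells $u$, that each closing bracket is the right child of
its partner, and that every other letter after $\bot$ is the left child of the
preceding letter. So the node of a letter depends only on the prefix ending in
that letter. Both (1) and (2) follow.
\end{proof}

We call a relation on $D$ automatic if its image under $T$ is automatic.

\begin{definition}
The \emph{encoding} of a configuration is
$\Enc(q,s)=q\bigl(T(\code(s)),\emptyset\bigr)$.
\end{definition}

By Lemmas \ref{lem:code} and \ref{lem:tree}, $\Enc$ is injective. Its image is
regular, because being reduced is a condition on single labels and on labels
that are consecutive in the order $\lex$.

\section{Recognising Reachability}\label{sec:reach}

We simulate a CPS by programs on histories. The set $I$ of \emph{instructions}
consists of the following partial maps from $D$ to $D$, for $x\in B$ and
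$a\in A\cup\{\bot\}$.
\begin{itemize}
\item ${+x}$ appends $x$, provided that the result is a history.
\item ${-x}$ erases the last letter, provided that it is $x$.
\item $a?$ changes nothing, and is defined if $\open(u)$ ends in $a$.
\end{itemize}
For $K\subseteq I^*$, let $\sem K$ be the set of pairs $(u,v)$ such that some
word of $K$, executed from left to right, transforms $u$ into $v$. For a set
$X$ of letters, ${+X}$, ${-X}$ and $X?$ denote the corresponding sets of
instructions.

\subsection{Elimination of Collapse}

Let $U\subseteq B$ be the set of unmarked letters, including $\#$. To each
operation we assign a regular subset of $I^*$:
\begin{align*}
E(\clone)&=\{+\#\},\\
E(\push_{\sigma,1})&=\{+(\sigma,1),\ -\overline{(\sigma,1)}\},\\
E(\push_{\sigma,2})&=\{+(\sigma,2),\ +(\sigma,2)^\bullet\},\\
E(\pop_1)&=(+\bar A)\cup(-A),\\
E(\pop_2)&=\bigl(-(A\cup\bar A)\bigr)^*\,(-\#),\\
E(\collapse)&=(A_1?)\,E(\pop_1)\ \cup\
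  (A_2^\bullet?)\,(-U)^*\,(-A_2^\bullet)\,E(\pop_2).
\end{align*}
A \emph{marking} of a reduced history is obtained by marking any set of its
opening brackets of level $2$, together with their partners where these exist.
Marking changes neither the value nor the domain of the tree. The relation
``$u'$ is a marking of the reduced history $u$'' is therefore automatic: it
says that $u'\in D$, that $u$ is reduced, and that deleting the marks in
$T(u')$ gives $T(u)$.

The next lemma says that every marking is sound and that some marking is
sufficient. The sufficient one is constructed backwards from the target.

\begin{lemma}\label{lem:sim}
Let $\op\in\mathrm{OP}$.
\begin{enumerate}
\item If $(u,u')\in\sem{E(\op)}$, then $\op(\val(u))$ is defined and equals
  $\val(u')$.
\item Let $\op(s)=t$. For every marking $u'$ of $\code(t)$ there is a marking
  $u$ of $\code(s)$ with $(u,u')\in\sem{E(\op)}$.
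\end{enumerate}
\end{lemma}

\begin{proof}
(1) Except for the second alternative of $E(\collapse)$, this is immediate from
the definition of $\val$ and Lemma \ref{lem:val}. In that alternative, the test
ensures that $u=zav$ with $a\in A_2^\bullet$ and $v$ balanced. The program
$(-U)^*(-A_2^\bullet)$ erases the suffix starting at the last marked letter,
and it succeeds only if this letter is an opening bracket. That letter cannot
lie in $v$, because an opening bracket of $v$ is followed by its equally marked
partner. So exactly $av$ is erased, and parts (2) and (3) of Lemma
\ref{lem:val} apply.

(2) Recall that $\code(t)=\code(s)\cdot\op$. If this appends a letter to
$\code(s)$, let $u$ be $u'$ without its last letter. Then $E(\op)$ can append
that letter, whether it is marked or not.

Otherwise $\code(t)$ is a prefix of $\code(s)$. Mark those opening brackets of
$\code(s)$ that are marked in $u'$. If $\op$ is a collapse of level $2$, so
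that $\code(s)=\code(t)\#yav$ with $v$ balanced and no $\#$ in $y$, mark $a$ as
well. Mark no other opening bracket. The resulting marking $u$ has the prefix
$u'$, and $E(\op)$ can erase the rest. For a collapse of level $2$, this is
because $a$ is marked and the balanced word $v$ has no marks. The other cases
are immediate, as brackets of level $1$ are never marked.
\end{proof}

\subsection{Loops}

Fix a nondeterministic finite automaton over $I$ with state set $P$. Let
$\theta_\iota\subseteq P\times P$ be its transition relation for $\iota\in I$.
A \emph{computation} is a sequence of steps from $(p,u)$ to $(q,\iota(u))$ with
$(p,q)\in\theta_\iota$. A \emph{loop at $u$} is a computation, possibly empty,
from some $(p,u)$ to some $(q,u)$ in which every history has the prefix $u$.
Let $L(u)\subseteq P\times P$ be the set of the pairs $(p,q)$ of all such
loops.

A loop at $u$ never erases a letter of $u$. Whether $uy$ is a history, and what
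$\open(uy)$ is, depends only on $\open(u)$ and $y$. Since $\open(u)$ is itself
a history, it follows that $L(u)=L(\open(u))$.

\begin{lemma}\label{lem:loops}
One can compute a deterministic finite automaton whose state after reading
$w\in\bot A^*$ is $L(w)$.
\end{lemma}

\begin{proof}
For $X\subseteq P\times P$, put $\langle x\rangle X=\theta_{+x}\,X\,\theta_{-x}$,
composing relations from left to right. For $a\in A\cup\{\bot\}$, define the
monotone map
\[
\Phi_a\bigl(X,Y,(Z_b)_{b\in A}\bigr)=
\Bigl(\theta_{a?}\ \cup\ \langle\bar a\rangle X\ \cup\ \langle\#\rangle Y\ \cup\
\bigcup_{b\in A}\langle b\rangle Z_b\Bigr)^*.
\]
Here $^*$ is reflexive transitive closure, and the term
$\langle\bar a\rangle X$ is omitted for $a=\bot$. Put $L(\varepsilon)=\emptyset$.

Let $\open(u)=wa$, and cut a loop at $u$ at all its visits to $u$. Each piece is
either the test $a?$, or a step $+x$ followed by a loop at $ux$ and a step
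$-x$. Conversely, any concatenation of such pieces is a loop at $u$. For
$x=\bar a$, $\#$, $b$, the word $\open(ux)$ is $w$, $wa$, $wab$, respectively.
Therefore
\begin{equation}\label{eq:loops}
L(wa)=\Phi_a\bigl(L(w),\,L(wa),\,(L(wab))_{b\in A}\bigr)
\qquad\text{for all }wa\in\bot A^*.
\end{equation}
The inner loops are shorter than the whole loop. So induction on the length of
loops shows that $L$ is contained in every solution of \eqref{eq:loops}.

We now solve \eqref{eq:loops} in finitely many steps. For $X\subseteq P\times P$
and $a\in A\cup\{\bot\}$, define $f_0(X,a)=\emptyset$ and
\[
f_{k+1}(X,a)=\Phi_a\Bigl(X,\ f_k(X,a),\ \bigl(f_k(f_k(X,a),b)\bigr)_{b\in A}\Bigr).
\]
By induction, each $f_k$ is monotone in $X$ and $f_k\subseteq f_{k+1}$
pointwise. There are only finitely many such functions, so the iteration
reaches some $f=f_k=f_{k+1}$. Our automaton has the initial state $\emptyset$
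and the transition function $f$. Let $M(w)$ be its state after reading $w$. The
equality $f_k=f_{k+1}$ shows that $M$ solves \eqref{eq:loops}, whence
$L\subseteq M$.

For the converse, we show by induction on $k$ that $f_k(L(w),a)\subseteq L(wa)$
for all $wa\in\bot A^*$. This is clear for $k=0$. If it holds for $k$, then
\[
f_k\bigl(f_k(L(w),a),b\bigr)\subseteq f_k(L(wa),b)\subseteq L(wab),
\]
and \eqref{eq:loops} gives the claim for $k+1$. Thus $M(w)=L(w)$ implies
$M(wa)=f(L(w),a)\subseteq L(wa)$. Induction on $w$ yields $M=L$.
\end{proof}

\subsection{Regular Programs are Automatic}

\begin{lemma}\label{lem:prog}
For every regular $K\subseteq I^*$, the relation $\sem K$ is effectively
automatic.
\end{lemma}

\begin{proof}
Use the notation above for an automaton that accepts $K$. For a history $u$,
let $H(u)$ be the finite graph on the pairs $(p,z)$ with $p\in P$ and $z$ a
prefix of $u$. Its edges are the computation steps between such pairs, together
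with an edge from $(p,z)$ to $(q,z)$ for each $(p,q)\in L(z)$.

A computation leads from one vertex of $H(u)$ to another if and only if a path
in $H(u)$ does. Indeed, every path expands to a computation. Conversely, a
computation can leave the prefixes of $u$ only by moving from some prefix $z$
to a history $zx$ that is not a prefix of $u$. From then on, all its histories
extend $zx$ until it returns to $z$. So this excursion is a loop at $z$, and a
single edge replaces it.

Identify the prefixes of $u$ with the nodes of $T(u)$. Then the edges of $H(u)$
are MSO-definable in $T(u)$, uniformly in $u$. The steps $+x$ and $-x$ connect
nodes that are consecutive in the order $\lex$, and they depend only on the
label of the later node. Tests are special loops. To express $(p,q)\in L(z)$,
guess the run of the automaton of Lemma \ref{lem:loops} along the nodes that
spell $\open(z)$; these nodes are definable by Lemma \ref{lem:tree}(2). We thus
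obtain MSO formulas $\psi_{p,q}(d,e)$ expressing that $H(u)$ has a path from
$(p,d)$ to $(q,e)$. Such a formula says that $d\in X_p$ implies $e\in X_q$ for
every family $(X_r)_{r\in P}$ of node sets that is closed under the edges.

A step appends or erases at most one letter, so every computation from $u$ to
$v$ visits $u\sqcap v$. Let $\ell_u$ and $\ell_v$ be the $\lex$-last nodes of
$T(u)$ and $T(v)$. By Lemma \ref{lem:tree}(1), $(u,v)\in\sem K$ if and only if
there are an initial state $p$, a state $r$, a final state $q$ and a common
node $d$ such that
\begin{itemize}
\item $T(u)$ and $T(v)$ have the same restriction to the nodes $e\lex d$,
\item $T(u)\models\psi_{p,r}(\ell_u,d)$, and $T(v)\models\psi_{r,q}(d,\ell_v)$.
\end{itemize}
This is an MSO property of $T(u)\otimes T(v)$. Since $T(D)$ is regular, Theorem
\ref{thm:mso} completes the proof.
\end{proof}

\subsection{Regular Reachability and Contractions}

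\begin{theorem}\label{thm:reach}
Given a CPS $S$ of level $2$ and a regular language $R\subseteq\Delta^*$, one
can compute a tree automaton that accepts $\Enc(c)\otimes\Enc(c')$ exactly for
the pairs of configurations with $\Reach_R(c,c')$.
\end{theorem}

\begin{proof}
For $p,q\in Q$, let $R_{p,q}$ be the regular set of those words of $R$ whose
transitions form a path from $p$ to $q$ on the level of states. Let
$A^{\sigma}$ be the set of letters in $A\cup\{\bot\}$ with symbol $\sigma$.
Substitute the language $(A^{\sigma}?)\,E(\op)$ for each transition
$(r,\sigma,\gamma,r',\op)$. This turns $R_{p,q}$ into a regular language
$K_{p,q}\subseteq I^*$. We claim that
\[
\Reach_R\bigl((p,s),(q,t)\bigr)\iff
\bigl(u,\code(t)\bigr)\in\sem{K_{p,q}}\text{ for some marking $u$ of $\code(s)$}.
\]
The test $A^\sigma?$ succeeds exactly when the value has the topmost symbol
$\sigma$. For the implication from right to left, apply Lemma \ref{lem:sim}(1)
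to each transition in turn, starting from $\val(u)=s$. For the other
implication, start with the unmarked history $\code(t)$ and apply Lemma
\ref{lem:sim}(2) to the transitions in reverse order.

The right-hand side is a first-order combination of the marking relation and
$\sem{K_{p,q}}$. It is effectively automatic by Lemma \ref{lem:prog}. Finally,
$p$ and $q$ can be read at the roots of the two encodings.
\end{proof}

\begin{theorem}[Kartzow \cite{K10,K13}]\label{thm:main}
Let $S$ be a CPS of level $2$, and let $G$ be $\CPG(S)$ or
$\CPG(S)/\varepsilon$. Let $\Reach$ be the reachability relation of $G$, and
let $R_1,\dots,R_n\subseteq\Delta^*$ be regular. Then
\[
(G,\Reach,\Reach_{R_1},\dots,\Reach_{R_n})
\]
is tree-automatic, and a presentation can be computed from $S$ and automata for
the $R_i$. In particular, its FO theory is decidable, uniformly in these data.
\end{theorem}

\begin{proof}
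Put $R=\Delta^*$ in the first case and $R=C^*$ in the second. The universe is
$\{c:\Reach_R(c_0,c)\}$. Its image under $\Enc$ is effectively regular by
Theorem \ref{thm:reach}, since $\Enc(c_0)$ is a fixed tree. The relation
$\Reach$ is the restriction of $\Reach_R$ to the universe. Every other relation
is, by definition, the restriction of some $\Reach_{R'}$ with $R'$ regular. So
Theorem \ref{thm:reach} provides all the automata.
\end{proof}

\begin{remark}
Regular constraints on the edge labels of $G$ are included: substitute
$\Delta_\gamma$, respectively $\Delta_\sil^*\Delta_\gamma$, for each label
$\gamma$. Another convention for contractions assumes that silent and
non-silent transitions are never enabled together, keeps only the reachable
configurations without silent successors, and uses
$\Delta_\gamma\Delta_\sil^*$ for the edges. Its vertices, edges and paths are
again first-order definable from relations $\Reach_R$, so the theorem holds for
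it too.
\end{remark}

Carayol and W\"ohrle \cite{CW} proved that every graph on the second level of
the Caucal hierarchy is the $\varepsilon$-contraction of the graph of a level
$2$ pushdown system. As in \cite{K10}, this has the following consequence.

\begin{corollary}
Every graph on the second level of the Caucal hierarchy is tree-automatic.
\end{corollary}

\section{Conclusion}

We have derived the tree-automaticity of level $2$ collapsible pushdown graphs
from one simulation lemma and one loop equation. The simulation does not
preserve the graph, since a configuration has many markings. It describes
reachability only up to a projection, which tree automata can perform. This is
why collapse adds so little to the proof, although it makes MSO undecidable.
The theorem cannot be extended to higher levels: Broadbent \cite{B14} showed
that first-order logic is undecidable on collapsible pushdown graphs of level
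$3$.

\begin{thebibliography}{99}\small

\bibitem{AMO} K.~Aehlig, J.~G. de~Miranda, and C.-H.~L. Ong.
Safety is not a restriction at level 2 for string languages.
In \emph{FoSSaCS}, 2005.

\bibitem{AGS} C.~Aiswarya, P.~Gastin, and P.~Saivasan.
Nested words for order-2 pushdown systems. arXiv:1609.06290, 2016.

\bibitem{AM} R.~Alur and P.~Madhusudan.
Visibly pushdown languages. In \emph{STOC}, 2004.

\bibitem{Blu} A.~Blumensath.
\emph{Automatic Structures}. Diploma thesis, RWTH Aachen, 1999.

\bibitem{BEM} A.~Bouajjani, J.~Esparza, and O.~Maler.
Reachability analysis of pushdown automata: application to model-checking.
In \emph{CONCUR}, 1997.

\bibitem{B11} C.~H. Broadbent.
\emph{On Collapsible Pushdown Automata, their Graphs and the Power of Links}.
DPhil thesis, University of Oxford, 2011.

\bibitem{B12} C.~H. Broadbent.
Prefix rewriting for nested-words and collapsible pushdown automata.
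In \emph{ICALP}, 2012.

\bibitem{B14} C.~H. Broadbent.
On first-order logic and CPDA graphs.
\emph{Theory of Computing Systems}, 55, 2014.

\bibitem{Car} A.~Carayol.
Regular sets of higher-order pushdown stacks. In \emph{MFCS}, 2005.

\bibitem{CW} A.~Carayol and S.~W\"ohrle.
The Caucal hierarchy of infinite graphs in terms of logic and higher-order
pushdown automata. In \emph{FSTTCS}, 2003.

\bibitem{Cau} D.~Caucal.
On the regular structure of prefix rewriting.
\emph{Theoretical Computer Science}, 106, 1992.

\bibitem{Don} J.~Doner.
Tree acceptors and some of their applications.
\emph{Journal of Computer and System Sciences}, 4, 1970.

\bibitem{HMOS} M.~Hague, A.~S. Murawski, C.-H.~L. Ong, and O.~Serre.
Collapsible pushdown automata and recursion schemes. In \emph{LICS}, 2008.

\bibitem{K10} A.~Kartzow.
Collapsible pushdown graphs of level 2 are tree-automatic.
In \emph{STACS}, pages 501--512, 2010. arXiv:0912.4110.

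\bibitem{K13} A.~Kartzow.
Collapsible pushdown graphs of level 2 are tree-automatic.
\emph{Logical Methods in Computer Science}, 9(1:12):1--56, 2013.

\bibitem{Mas} A.~N. Maslov.
Multilevel stack automata.
\emph{Problems of Information Transmission}, 12, 1976.

\bibitem{She} J.~C. Shepherdson.
The reduction of two-way automata to one-way automata.
\emph{IBM Journal of Research and Development}, 3, 1959.

\bibitem{TW} J.~W. Thatcher and J.~B. Wright.
Generalized finite automata theory with an application to a decision problem of
second-order logic. \emph{Mathematical Systems Theory}, 2, 1968.

\end{thebibliography}
\end{document}
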